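\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sb}{\mathscr{S}}
\newcommand{\vac}{\boldsymbol{1}}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The Associated Graded of a Logarithmic Vertex Algebra]
{The Associated Graded of a Logarithmic Vertex Algebra:
a Proof by Counting Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


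\begin{abstract}
Bakalov and Villarreal showed that a filtration of a logarithmic vertex
algebra gives rise to a non-local Poisson vertex algebra \cite{BV2}. We give
a short proof of their theorem. The Jacobi identity is obtained by clearing
denominators and comparing degrees, without computing the logarithmic terms
of the Borcherds identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $A$ be a filtered associative algebra for which $\gr A$ is commutative.
Then $\gr A$ is a Poisson algebra, and its Jacobi identity is inherited from
that of the commutator in $A$. The same thing happens for a vertex algebra
$V$ with products $\mu_{(n)}\colon V\otimes V\to V$, $n\in\ZZ$. The
$\la$-bracket
\begin{equation}\label{e:local}
[a_\la b]=\sum_{n\ge0}\frac{\la^n}{n!}\,\mu_{(n)}(a\otimes b)
\end{equation}
satisfies the Jacobi identity already in $V$ (see \cite{K}). When $V$ is
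filtered, it makes $\gr V$ a \emph{Poisson vertex algebra} \cite{Li,FB}.

A \emph{logarithmic vertex algebra} \cite{BV1} carries, along with the
products $\mu_{(n)}$, an operator $\Sb$ on $V\otimes V$ that governs the
logarithms in its fields. Bakalov and Villarreal \cite{BV2} found that
\eqref{e:local} should then be replaced by
\begin{equation}\label{e:bracket}
\{a_\la b\}=[a_\la b]+\sum_{n\ge0}(-1)^n n!\,\la^{-n-1}
\mu_{(-n-1)}\bigl(\Sb(a\otimes b)\bigr).
\end{equation}
Brackets with negative powers of $\la$ belong to the theory of
\emph{non-local Poisson vertex algebras} of De Sole and Kac \cite{DK}. Our
purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{BV2}}]\label{thm1}
Let\/ $V$ be a filtered logarithmic vertex (super)algebra. Then\/
$\mu_{(-1)}$ and the bracket \eqref{e:bracket} induce on\/ $\gr V$ the
structure of a non-local Poisson vertex algebra.
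\end{theorem}

The difficulty is that there is no longer a Jacobi identity in $V$ to
inherit. In \cite[Section 3.4]{BV2}, each of the three double brackets is
split into seven components, and all of these are computed. The seven
resulting identities are then checked separately, one of them by matching it
with the Borcherds identity through identities for binomial coefficients. The
later paper \cite[Section 4.1]{BV3}, on Poisson limits, refers back to this
calculation, and we know of no other proof. Normal forms are also the usual
tool for checking the non-local Jacobi identity in examples; see \cite{CLV}.

We replace the calculation by a count of degrees. Let $J$ and $J^+$ be the
Jacobiators of $\{\cdot_\la\cdot\}$ and $[\cdot_\la\cdot]$ on
$(\gr V)^{\otimes3}$, and put
\[
\Delta=-\pd_1\pd_2(\pd_1+\pd_2),
\]
where $\pd_i$ is the translation operator on the $i$-th factor. Replacing $v$
by $\Delta^Mv$ multiplies each double bracket by $(\la\mu(\la+\mu))^M$, which
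clears the denominators in any given homogeneous component once $M$ is large.
So a nonzero component of $J(v)$ of degree $d$ would produce a nonzero
component of $J^+(\Delta^Mv)$ of degree $d+3M$. On the other hand, the
Borcherds identity bounds the degree of $J^+$ by the orders of poles of
products of \emph{two} elements. Each such order is raised by only two of the
three linear factors of $\Delta$. Hence $J^+(\Delta^Mv)$ has degree at most
$2M$ plus a constant, and $J=0$.

We rely on the same basic properties of logarithmic vertex algebras from
\cite{BV1} as the original proof does, and on no result of \cite{BV2}. The
decomposition by degree is due to \cite[Section 2.1]{DK}. Reading off the
product and the local Leibniz rule from the commutator formula is the
classical argument (cf.\ \cite{Li,FB}). Our checks of sesqui-linearity,
skew-symmetry and admissibility are condensed forms of those in \cite{BV2}.
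The new part is the proof of the Jacobi identity, together with a shortcut of
the same kind for the non-local Leibniz rule.

The plan of the paper is the following. Section \ref{sec2} collects the
definitions and the facts that we quote. Section \ref{sec3} contains the
proof, with the Jacobi identity in Section \ref{sec3.4}. Section \ref{sec4}
illustrates the argument on the potential free boson.

All vector spaces are superspaces over $\CC$. We write $I$ for the identity
operator and $x^{(k)}=x^k/k!$.

\section{Preliminaries}\label{sec2}

In this section, we fix notation and recall the two structures related by
Theorem \ref{thm1}, following \cite{DK} and \cite{BV1}.

\subsection{Operators on tensor powers}\label{sec2.1}

The parity of a homogeneous vector $a$ is $p_a$, and
$P(a\otimes b)=(-1)^{p_ap_b}\,b\otimes a$. For an even operator $T$ on $V$,
we write $T_i$ for its action on the $i$-th factor of a tensor power. For an
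even operator $\Sb$ on $V\otimes V$, we put
\[
\Sb_{12}=\Sb\otimes I,\qquad \Sb_{23}=I\otimes\Sb,\qquad
\Sb_{13}=(I\otimes P)\Sb_{12}(I\otimes P).
\]
In particular, $P_{12}=P\otimes I$.

\subsection{Non-local Poisson vertex algebras}\label{sec2.2}

Throughout, $\nu=\la+\mu$. For a superspace $\V$, the space
\[
\V_{\la,\mu}=\V[[\la^{-1},\mu^{-1},\nu^{-1}]][\la,\mu]
\]
consists of the series $\sum v_{ijk}\la^i\mu^j\nu^k$ with exponents bounded
above, modulo the relation $\nu=\la+\mu$; see \cite[Section 2.1]{DK}. An
element $A\in\V_{\la,\mu}$ is determined by its homogeneous components
$A^{[d]}$ of total degree $d\in\ZZ$. Each $A^{[d]}$ is a finite sum of
monomials, so
\begin{equation}\label{e:clear}
(\la\mu\nu)^MA^{[d]}\in\V[\la,\mu]\qquad\text{for } M\gg0.
\end{equation}
There are three $\CC[\la,\mu]$-linear embeddings
\begin{align*}
\iota_{\mu,\la}&\colon\V_{\la,\mu}\to\V(\!(\la^{-1})\!)(\!(\mu^{-1})\!),\\
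\iota_{\la,\mu}&\colon\V_{\la,\mu}\to\V(\!(\mu^{-1})\!)(\!(\la^{-1})\!),\\
\iota_{\la,\nu}&\colon\V_{\la,\mu}\to\V(\!(\nu^{-1})\!)(\!(\la^{-1})\!).
\end{align*}
Here $\iota_{x,y}$ expresses the remaining variable through $x$ and $y$, and
expands its powers in non-negative powers of $y$. These maps preserve total
degree and send a polynomial to the same polynomial, written in $x$ and $y$.

A \emph{$\la$-bracket} is an even linear map
$\{\cdot_\la\cdot\}\colon\V\otimes\V\to\V(\!(\la^{-1})\!)$. It is
\emph{admissible} if there are linear maps
$J_1,J_2,J_3\colon\V^{\otimes3}\to\V_{\la,\mu}$, necessarily unique, with
\begin{equation}\label{e:Ji}
\begin{split}
\iota_{\mu,\la}J_1(a\otimes b\otimes c)&=\{a_\la\{b_\mu c\}\},\\
\iota_{\la,\mu}J_2(a\otimes b\otimes c)&=(-1)^{p_ap_b}\{b_\mu\{a_\la c\}\},\\
\iota_{\la,\nu}J_3(a\otimes b\otimes c)&=\{\{a_\la b\}_\nu c\}.
\end{split}
\end{equation}
Its \emph{Jacobiator} is then $J=J_1-J_2-J_3$.

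\begin{definition}\label{d:pva}
A \emph{non-local Poisson vertex algebra} is a unital commutative associative
superalgebra $\V$ with an even derivation $\pd$ and an admissible
$\la$-bracket such that:
\begin{align*}
\text{(sesqui-linearity)}&\quad \{\pd a_\la b\}=-\la\{a_\la b\},\quad
\{a_\la\pd b\}=(\la+\pd)\{a_\la b\};\\
\text{(skew-symmetry)}&\quad \{b_\la a\}=-(-1)^{p_ap_b}\{a_{-\la-\pd}b\};\\
\text{(Leibniz rule)}&\quad
\{a_\la bc\}=\{a_\la b\}c+(-1)^{p_ap_b}b\{a_\la c\};\\
\text{(Jacobi identity)}&\quad J=0.
\end{align*}
Powers such as $(\la+\pd)^n$ are always expanded in non-negative powers of
$\pd$. In the skew-symmetry axiom, $\pd$ acts on the coefficients of the
bracket.
\end{definition}

\begin{remark}[{\cite[Remark 3.3]{DK}}]\label{r:adm}
A skew-symmetric bracket is admissible as soon as $J_1$ exists. Indeed, $J_2$
is obtained from $J_1P_{12}$ by exchanging $\la$ and $\mu$. If
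$\{c_\kappa\{a_\la b\}\}$ is the expansion of
$\sum\kappa^i\la^j(\kappa+\la)^kv_{ijk}$, then the substitution
$\kappa=-\nu-\pd$ shows that $\{\{a_\la b\}_\nu c\}$ is, up to sign, the image
under $\iota_{\la,\nu}$ of
$\sum(-\nu-\pd)^i\la^j(-\mu-\pd)^kv_{ijk}\in\V_{\la,\mu}$.
\end{remark}

\subsection{Logarithmic vertex algebras}\label{sec2.3}

Let $\zeta,\zeta_1,\zeta_2$ be formal variables standing for the logarithms
of $z,z_1,z_2$. Put $D_z=\pd_z+z^{-1}\pd_\zeta$ and
$\vartheta_{ij}=\zeta_i-\sum_{n\ge1}\frac1n z_i^{-n}z_j^n$.

\begin{definition}[\cite{BV1}]\label{d:logva}
A \emph{logarithmic vertex algebra} (logVA) is a superspace $V$ with even
data $\vac\in V$, $T\in\End(V)$, $\Sb\in\End(V)\otimes\End(V)$ and
\[
Y(z)\colon V\otimes V\to V(\!(z)\!)[\zeta],\qquad a\otimes b\mapsto Y(a,z)b,
\]
for which the following hold.

\smallskip\noindent
(\emph{vacuum}) $Y(\vac,z)=I$, \ $Y(a,z)\vac\in a+zV[[z]]$, \ $T\vac=0$.

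\smallskip\noindent
(\emph{translation covariance}) $[T,Y(a,z)]=D_zY(a,z)$.

\smallskip\noindent
(\emph{braiding}) $\Sb$ is locally nilpotent on $V\otimes V$ and commutes
with $P$, and $\Sb_{12},\Sb_{13},\Sb_{23}$ commute with each other.

\smallskip\noindent
(\emph{locality}) Given $a,b\in V$, some power of $z_1-z_2$ annihilates the
restriction to $a\otimes b\otimes V$ of
\[
Y(z_1)(I\otimes Y(z_2))e^{\vartheta_{12}\Sb_{12}}
-Y(z_2)(I\otimes Y(z_1))e^{\vartheta_{21}\Sb_{12}}P_{12}.
\]

\noindent
(\emph{hexagon}) $\Sb(Y(z)\otimes I)=(Y(z)\otimes I)(\Sb_{13}+\Sb_{23})$.
\end{definition}

The products $\mu_{(n)}$ are defined by
$Y(z)|_{\zeta=0}=\sum_{n\in\ZZ}\mu_{(n)}z^{-n-1}$. Thus each element of
$V\otimes V$ is annihilated by $\mu_{(n)}$ for $n\gg0$, and $\vac$ is a
two-sided unit for $\mu_{(-1)}$.

\begin{proposition}[\cite{BV1}]\label{p:facts}
In a logVA, $\Sb$ commutes with\/ $T_1$ and\/ $T_2$, and for\/ $n\in\ZZ$,
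\begin{gather}
\mu_{(n)}T_1=-\mu_{(n-1)}(n+\Sb),\qquad
T\mu_{(n)}=\mu_{(n)}(T_1+T_2),\label{e:T}\\
\mu_{(n)}P=-\sum_{j\ge0}(-1)^{n+j}\,T^{(j)}\mu_{(n+j)}.\label{e:skew}
\end{gather}
Moreover, for\/ $m,k\in\ZZ$,
\begin{equation}\label{e:borch}
\begin{split}
&\sum_{j\ge0}(-1)^j\mu_{(m-j)}(I\otimes\mu_{(k+j)})\binom{\Sb_{12}}{j}\\
&\quad-\sum_{j\ge0}(-1)^j\mu_{(k-j)}(I\otimes\mu_{(m+j)})
\binom{\Sb_{12}}{j}P_{12}\\
&\quad=\sum_{j\ge0}\mu_{(m+k-j)}(\mu_{(j)}\otimes I)\binom{m+\Sb_{13}}{j}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{e:borch} is the case $n=0$ of the Borcherds identity
\cite[Theorem 3.26]{BV1}. Formulas \eqref{e:T} and \eqref{e:skew} follow by
taking coefficients in translation covariance and in the identities
\begin{gather*}
Y(Ta,z)=D_zY(a,z),\qquad
Y(z)=\sum_{n\in\ZZ}\mu_{(n)}z^{-n-1}e^{-\zeta\Sb},\\
Y(z)|_{\zeta=0}\,P=e^{zT}\,Y(-z)|_{\zeta=0}
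\end{gather*}
of \cite[Propositions 3.5, 3.7, 3.22]{BV1}.

For the first claim, the hexagon axiom on $\vac\otimes\vac\otimes b$ gives
$\Sb(\vac\otimes b)=2\Sb(\vac\otimes b)$, so $\Sb(\vac\otimes b)=0$. The
vacuum and translation axioms give $Ta=\mu_{(-2)}(a\otimes\vac)$. Hence the
coefficient of $z$ in the hexagon axiom on $a\otimes\vac\otimes b$ reads
$\Sb T_1=T_1\Sb$. Conjugating by $P$ gives the same for $T_2$.
\end{proof}

Since $\Sb$ is locally nilpotent, the sums in \eqref{e:borch} are finite on
each vector of $V^{\otimes3}$, even after the binomial coefficients are
expanded in powers of $\Sb$.

\section{The Poisson Structure on the Associated Graded}\label{sec3}

We first define the operations on $\gr V$ and restate the theorem. We then
treat the product in Section \ref{sec3.2}, all axioms for the bracket except
the Jacobi identity in Section \ref{sec3.3}, and the Jacobi identity in
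Section \ref{sec3.4}.

\subsection{Filtered logVAs}\label{sec3.1}

Let $\{0\}=\F^{-1}V\subset\F^0V\subset\F^1V\subset\cdots$ be sub-superspaces
of a logVA $V$ with union $V$. Give each $V^{\otimes r}$ the tensor product
filtration. Its associated graded is $\V^{\otimes r}$, where
\[
\V=\gr V=\bigoplus_{l\ge0}\F^lV/\F^{l-1}V.
\]

\begin{definition}[\cite{BV2}]\label{d:filt}
The logVA $V$ is \emph{filtered} if $\vac\in\F^0V$, the maps $T$ and
$\mu_{(n)}$ for $n<0$ send $\F^l$ to $\F^l$, and the maps $\Sb$ and
$\mu_{(n)}$ for $n\ge0$ send $\F^l$ to $\F^{l-1}$, for all $l$.
\end{definition}

From now on $V$ is filtered. We call the maps $\Sb$ and $\mu_{(n)}$, $n\ge0$,
\emph{singular}. They induce maps of degree $-1$ on $\V\otimes\V$, and the
$\mu_{(n)}$ with $n<0$ induce maps of degree $0$. We keep the same names for
all of these. We write $\pd$ for the map induced by $T$ and $1$ for the image
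of $\vac$, and we put $ab=\mu_{(-1)}(a\otimes b)$ for $a,b\in\V$.

A composition with $s$ singular factors sends $\F^l$ to $\F^{l-s}$. So if
every term of an identity in $V$ has at least $s$ singular factors, we obtain
an identity in $\V$ by deleting the terms with more than $s$. We call this
\emph{reduction at level $s$}. For example, Proposition \ref{p:facts} shows
that on $\V\otimes\V$ the map $\Sb$ commutes with $\pd_1$, $\pd_2$ and $P$,
and that
\begin{equation}\label{e:d}
\pd\mu_{(n)}=\mu_{(n)}(\pd_1+\pd_2),\qquad
\mu_{(n)}\pd_1=
\begin{cases}-n\mu_{(n-1)},&n\ne0,\\-\mu_{(-1)}\Sb,&n=0.\end{cases}
\end{equation}
Here we reduced \eqref{e:T} at level $0$ for $n<0$ and at level $1$ for
$n\ge0$. In particular, $\mu_{(-1)}\pd_1^n=n!\,\mu_{(-n-1)}$ for $n\ge0$.
Therefore the bracket induced by \eqref{e:bracket} is
$\{a_\la b\}=(L_\la+E_\la)(a\otimes b)$, where
\begin{equation}\label{e:LE}
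L_\la=\sum_{n\ge0}\la^{(n)}\mu_{(n)},\qquad
E_\la=\mu_{(-1)}\Sb\,(\la+\pd_1)^{-1}.
\end{equation}
Its polynomial part is $[a_\la b]=L_\la(a\otimes b)$. Theorem \ref{thm1} now
takes the following form.

\begin{theorem}\label{thm2}
With the unit\/ $1$, the product\/ $\mu_{(-1)}$, the operator\/ $\pd$ and the
bracket\/ $L_\la+E_\la$, the superspace\/ $\V=\gr V$ is a non-local Poisson
vertex algebra.
\end{theorem}

The Borcherds identity enters the proof only through the next lemma. We write
$a_{(n)}b=\mu_{(n)}(a\otimes b)$ and define
$J^+\colon\V^{\otimes3}\to\V[\la,\mu]$ by
\begin{equation}\label{e:Jplus}
J^+(a\otimes b\otimes c)=[a_\la[b_\mu c]]-(-1)^{p_ap_b}[b_\mu[a_\la c]]
-[[a_\la b]_\nu c].
\end{equation}

\begin{lemma}\label{l:comm}
The following hold for\/ $a,b,c\in\V$ and\/ $v\in\V^{\otimes3}$.
\begin{enumerate}
\item $a(bc)=(-1)^{p_ap_b}b(ac)$.
\item $a_{(m)}(bc)=(a_{(m)}b)c+(-1)^{p_ap_b}b(a_{(m)}c)$ for\/ $m\ge0$.
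\item Let\/ $N\ge0$, and suppose that for all\/ $q>N$,
\begin{equation}\label{e:poles}
(I\otimes\mu_{(q)})\Sb_{12}v=(I\otimes\mu_{(q)})\Sb_{12}P_{12}v
=(\mu_{(q)}\otimes I)\Sb_{13}v=0.
\end{equation}
Then the polynomial\/ $J^+(v)$ has total degree less than\/ $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m,k\ge-1$, and expand \eqref{e:borch} in powers of $\Sb$. The terms
without $\Sb$, collected on the left, are
\begin{align*}
C_{m,k}={}&\mu_{(m)}(I\otimes\mu_{(k)})-\mu_{(k)}(I\otimes\mu_{(m)})P_{12}\\
&-\sum_{j\ge0}\binom mj\mu_{(m+k-j)}(\mu_{(j)}\otimes I).
\end{align*}
All other terms have $j\ge1$. Thus $C_{m,k}$ is a linear combination, finite
on each vector, of the maps
\begin{equation}\label{e:corr}
\begin{gathered}
\mu_{(m+k-q)}(I\otimes\mu_{(q)})\Sb_{12}^r,\qquad
\mu_{(m+k-q)}(I\otimes\mu_{(q)})\Sb_{12}^rP_{12},\\
\mu_{(m+k-q)}(\mu_{(q)}\otimes I)\Sb_{13}^r\qquad(q\ge0,\ r\ge1).
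\end{gathered}
\end{equation}
Each of these has at least two singular factors. It has exactly two only if
$r=1$ and $q>m+k$.

For $m=k=-1$, reduction at level $0$ leaves only the first two terms of
$C_{m,k}$ and gives (1). For $m\ge0$ and $k=-1$, reduction at level $1$ leaves
these two terms and the term $j=m$, and gives (2).

For $m,k\ge0$, reduce at level $2$. By the binomial formula for $\nu^{(n)}$,
the map $C_{m,k}$ becomes the coefficient of $\la^{(m)}\mu^{(k)}$ in $J^+$.
The maps \eqref{e:corr} that remain have $r=1$ and $q>m+k$. By
\eqref{e:poles}, they annihilate $v$ when $m+k\ge N$. This proves (3).
\end{proof}

\subsection{The differential superalgebra}\label{sec3.2}

\begin{proposition}\label{p:alg}
The product on\/ $\V$ is commutative and associative with unit\/ $1$, and\/
$\pd$ is a derivation of it.
\end{proposition}

\begin{proof}
The unit comes from the vacuum axiom, and $\pd$ is a derivation by
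\eqref{e:d}. Lemma \ref{l:comm}(1) with $c=1$ is commutativity. The same
identity then gives
\[
(ab)c=(-1)^{(p_a+p_b)p_c}c(ab)=(-1)^{p_bp_c}a(cb)=a(bc).\qedhere
\]
\end{proof}

\subsection{First properties of the bracket}\label{sec3.3}

\begin{proposition}\label{p:bracket}
The bracket\/ $\{\cdot_\la\cdot\}$ on\/ $\V$ is sesqui-linear and
skew-symmetric, satisfies the Leibniz rule, and is admissible.
\end{proposition}

\begin{proof}
\emph{Sesqui-linearity.} By \eqref{e:d} and \eqref{e:LE},
\[
L_\la(\la+\pd_1)=-\mu_{(-1)}\Sb=-E_\la(\la+\pd_1),
\]
so $\{\pd a_\la b\}=-\la\{a_\la b\}$. The other identity follows, because
\eqref{e:d} also gives $\pd\{a_\la b\}=\{\pd a_\la b\}+\{a_\la\pd b\}$.

\emph{Skew-symmetry.} Reducing \eqref{e:skew} at level $1$ for $n\ge0$, we get
\[
L_\la P=-\sum_{n,j\ge0}(-\la)^{(n)}(-\pd)^{(j)}\mu_{(n+j)}=-L_{-\la-\pd}.
\]
Since $\pd\,\mu_{(-1)}\Sb=\mu_{(-1)}\Sb\,(\pd_1+\pd_2)$ and
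$\mu_{(-1)}\Sb P=\mu_{(-1)}\Sb$, we also have
\[
E_{-\la-\pd}=\mu_{(-1)}\Sb\,(-\la-\pd_2)^{-1}=-E_\la P.
\]

\emph{Leibniz rule.} For $m\ge0$, the coefficient of $\la^m$ in the operator
$\{a_\la\,\cdot\,\}$ is $a_{(m)}/m!$. By sesqui-linearity, the coefficient of
$\la^{-m}$ is $((-\pd)^ma)_{(0)}$. Both are derivations of parity $p_a$, by
Lemma \ref{l:comm}(2).

\emph{Admissibility.} Write $\Sb(b\otimes c)$ as a finite sum
$\sum_ib_i\otimes c_i$ with $b_i,c_i$ of definite parity. Then
$\{b_\mu c\}=[b_\mu c]+\sum_i((\mu+\pd)^{-1}b_i)c_i$. The Leibniz rule and
sesqui-linearity give
\begin{align*}
\{a_\la\{b_\mu c\}\}=\{a_\la[b_\mu c]\}
&+\iota_{\mu,\la}\sum_i\bigl((\nu+\pd)^{-1}\{a_\la b_i\}\bigr)c_i\\
&+\sum_i(-1)^{p_ap_{b_i}}\bigl((\mu+\pd)^{-1}b_i\bigr)\{a_\la c_i\}.
\end{align*}
Each term comes from a series in $\la,\mu,\nu$ with exponents bounded above.
Hence $J_1$ exists, and Remark \ref{r:adm} applies.
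\end{proof}

\subsection{The Jacobi identity}\label{sec3.4}

Consider the operator $\Delta=-\pd_1\pd_2(\pd_1+\pd_2)$ on $\V^{\otimes3}$.

\begin{proposition}\label{p:jacobi}
The bracket\/ $\{\cdot_\la\cdot\}$ on\/ $\V$ satisfies\/ $J=0$.
\end{proposition}

\begin{proof}
Fix $v\in\V^{\otimes3}$ and $d\in\ZZ$. By Lemma \ref{l:clear} below, for
large $M$ the element $(\la\mu\nu)^MJ(v)^{[d]}$ is the component of degree
$d+3M$ of $J^+(\Delta^Mv)$. By Lemma \ref{l:growth} below, this polynomial has
degree less than $N+2M$, where $N$ does not depend on $M$. So the component
vanishes once $M\ge N-d$. Since $\la\mu\nu$ acts invertibly on
$\V_{\la,\mu}$, we conclude that $J(v)^{[d]}=0$.
\end{proof}

It remains to prove the two lemmas.

\begin{lemma}\label{l:clear}
For\/ $v\in\V^{\otimes3}$, $d\in\ZZ$ and all sufficiently large\/ $M$,
\[
(\la\mu\nu)^MJ(v)^{[d]}=J^+(\Delta^Mv)^{[d+3M]}.
\]
\end{lemma}

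\begin{proof}
Sesqui-linearity gives $J_i\pd_1=-\la J_i$ and $J_i\pd_2=-\mu J_i$ for
$i=1,2,3$. For $J_3\pd_2$, this uses
$\{((\la+\pd)u)_\nu c\}=(\la-\nu)\{u_\nu c\}$. Hence
$J_i\Delta=\la\mu\nu J_i$, and so
\begin{equation}\label{e:shift}
(\la\mu\nu)^MJ_i(v)^{[d]}=J_i(\Delta^Mv)^{[d+3M]}.
\end{equation}
By \eqref{e:clear}, this is a polynomial for $i=1,2,3$ when $M$ is large.

Write $J^+=J_1^+-J_2^+-J_3^+$ according to \eqref{e:Jplus}. Recall that
$[\cdot_\la\cdot]$ is the polynomial part of $\{\cdot_\la\cdot\}$. So for any
$w\in\V^{\otimes3}$, we obtain $J_i^+(w)$ by expanding $J_i(w)$ in two
variables as in \eqref{e:Ji} and deleting the monomials that have a negative
exponent. Nothing is deleted from a homogeneous component that is already a
polynomial. We may therefore replace $J_i$ by $J_i^+$ on the right of
\eqref{e:shift}, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:growth}
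For each\/ $v\in\V^{\otimes3}$ there is an\/ $N\ge0$ such that\/
$J^+(\Delta^Mv)$ has total degree less than\/ $N+2M$ for all\/ $M\ge0$.
\end{lemma}

\begin{proof}
Choose $N\ge0$ so that \eqref{e:poles} holds for all $q>N$. Let
$R_q\colon\V^{\otimes3}\to\V^{\otimes2}$ be either of the two families
$I\otimes\mu_{(q)}$ and $\mu_{(q)}\otimes I$. By \eqref{e:d}, for $q\ge2$,
\[
R_q\Delta=q\,\pd_1^2R_{q-1}\mp q(q-1)\,\pd_1R_{q-2}.
\]
The upper sign holds for the first family, as one sees from
$\Delta=-\pd_1^2\pd_2-\pd_1\pd_2^2$. The lower sign holds for the second, as
one sees from $\Delta=-(\pd_1+\pd_2)^2\pd_1+(\pd_1+\pd_2)\pd_1^2$.

Thus, if $R_qw=0$ for all $q>N$, then $R_q\Delta w=0$ for all $q>N+2$. Since
$\Delta$ commutes with $\Sb_{12}$, $\Sb_{13}$ and $P_{12}$, induction on $M$
shows that $\Delta^Mv$ satisfies \eqref{e:poles} for all $q>N+2M$. Now apply
Lemma \ref{l:comm}(3).
\end{proof}

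Propositions \ref{p:alg}, \ref{p:bracket} and \ref{p:jacobi} cover all the
conditions of Definition \ref{d:pva}. This proves Theorem \ref{thm2}, and with
it Theorem \ref{thm1}.

\section{An Example: the Potential Free Boson}\label{sec4}

This section is not needed for the proof. It shows that $J^+$ itself need not
vanish, and how $\Delta$ removes the discrepancy.

Take the associated graded $\V=\CC[K,x,\pd x,\pd^2x,\dots]$ of the potential
free boson logVA of \cite[Section 4.1]{BV2}. Here $K$ is central, $\pd K=0$
and $\{x_\la x\}=-K/\la$. For $v=x\otimes\frac12\pd^2(x^2)\otimes x$, the
Leibniz rule, skew-symmetry and sesqui-linearity give
\[
J_1(v)=J_3(v)=K^2\frac{\mu^2}{\la\nu},\qquad J_2(v)=0.
\]
The two expansions of this rational function have different polynomial parts:
\[
\iota_{\mu,\la}\frac{\mu^2}{\la\nu}=\frac\mu\la-1+\frac\la\mu-\cdots,\qquad
\iota_{\la,\nu}\frac{\mu^2}{\la\nu}=\frac\la\nu-2+\frac\nu\la.
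\]
Hence $J^+(v)=K^2\ne0$, although $J(v)=0$. After one application of $\Delta$,
both double brackets become the polynomial $K^2\mu^3$, and
$J^+(\Delta v)=J(\Delta v)=0$.

\end{document}
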